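\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,textwidth=15cm,textheight=22cm,top=1in,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Algebraic semigroups and Khintchin averages]{Algebraic Semigroups and Endpoint Riesz--Raikov Theorems for Khintchin Averages}
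\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A30; Secondary 11K06, 42A61, 42B25}
\keywords{Khintchin averages, Riesz--Raikov theorem, algebraic numbers, multiplicative semigroups, maximal inequalities}

\begin{document}

\begin{abstract}
Let \(\lambda_1<\lambda_2<\cdots\) enumerate a multiplicative semigroup generated by finitely many real algebraic numbers greater than one. We prove that \(N^{-1}\sum_{n\le N}f(\lambda_nx)\) converges almost everywhere to the mean of \(f\) for every \(f\in L\log L(\T)\). The maximal operator has local \(L^p\)-norm \(O(1/(p-1))\) as \(p\to1\). If each generator has a rational power, it is of weak type \((1,1)\), and convergence holds for every \(f\in L^1(\T)\).

In particular, the Riesz--Raikov theorem holds in its original \(L^1\) form for every rational ratio, such as \(3/2\). Bourgain's \(L^2\) theorem for algebraic ratios extends to \(L\log L\) and to any finite number of generators.
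\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the strong law of large numbers for the dilates of a periodic function that has no regularity and is barely integrable. Let \(\T=\R/\Z\), and regard functions on \(\T\) as \(1\)-periodic functions on \(\R\). For an increasing sequence \(\lambda=(\lambda_n)\) of positive real numbers, put
\[
 A_N^\lambda f(x)=\frac1N\sum_{n\le N}f(\lambda_nx),
 \qquad
 A_*^\lambda f=\sup_N|A_N^\lambda f|.
\]
Given a function space \(Y\) on \(\T\), call \(\lambda\) \(Y\)-Khintchin if \(A_N^\lambda f(x)\to\int_\T f\) for a.e. \(x\in\R\) whenever \(f\in Y\).

Many natural sequences lack this property even for \(Y=L^\infty\). Marstrand \cite{Marstrand} showed this for \(\lambda_n=n\), refuting a conjecture of Khintchine \cite{Khintchine}. Using Bourgain's entropy criterion \cite{BourgainEntropy}, Guo and Zhang \cite{GuoZhang} recently showed it for \(2^n+1\) and for many other additive perturbations of powers of an integer.

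The classical positive results concern multiplicative semigroups. Raikov \cite{Raikov} and Riesz \cite{Riesz} proved that \((\theta^n)\) is \(L^1\)-Khintchin for every integer \(\theta\ge2\). Marstrand \cite{Marstrand} treated finitely generated semigroups of integers for bounded functions, and Nair \cite{Nair} reached \(L^1\). In these cases the dilations act on \(\T\), and ergodic theorems apply.

When \(\theta\) is not an integer there is no such action. Bourgain \cite{BourgainRR} nevertheless proved that \((\theta^n)\) is \(L^2\)-Khintchin for every algebraic \(\theta>1\); the rational case is treated separately in \cite{BourgainProblems}. Lootgieter \cite{Lootgieter} extended this, again in \(L^2\), to the powers of an expanding algebraic matrix. We know of no earlier result for non-integer ratios such as \(3/2\) that covers an \(L^p\) space with \(p<2\), and of none for general algebraic semigroups, even in \(L^\infty\). We prove the following.

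\begin{theorem}[algebraic semigroups]\label{thm:main}
Let \(\lambda\) be the increasing enumeration of a multiplicative semigroup \(\Sigma\) generated by finitely many real algebraic numbers greater than one. For each \(R\ge1\) there is \(C=C(\Sigma,R)\) with the following properties.
\begin{enumerate}
\item[(i)] The sequence \(\lambda\) is \(L\log L\)-Khintchin. Moreover,
\[
 \norm{A_*^\lambda f}_{L^p[-R,R]}\le\frac{C}{p-1}\norm f_p\qquad(1<p\le2),
\]
and \(\norm{A_*^\lambda f}_{L^1[-R,R]}\le C\norm f_{L\log L}\).
\item[(ii)] If each generator has a positive integer power in \(\Q\), then \(\lambda\) is \(L^1\)-Khintchin, and
\[
 |\{x\in[-R,R]:A_*^\lambda f(x)>a\}|\le Ca^{-1}\norm f_1\qquad(a>0).
\]
\end{enumerate}
\end{theorem}

For example, \((3/2)^n\) is \(L^1\)-Khintchin, and the powers of the golden ratio are \(L^p\)-Khintchin for every \(p>1\). The Lucas numbers differ from the latter powers by exponentially small amounts, yet they fail in \(L^\infty\) by the primitive-divisor criterion of \cite{GuoZhang}. The space \(L\log L\) is optimal for integrability of the maximal function, already for \(\lambda_n=2^n\) \cite{Ornstein}. We do not decide whether convergence holds on all of \(L^1\) in case (i).

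The proof places \(\R\) inside a solenoid on which the semigroup does act. The line has measure zero there, so ergodic theorems say nothing about it directly. However, a telescoping convexity argument shows that long averages are almost invariant in the transverse directions, with errors summable over all dyadic scales. This suffices in the rational case. In the algebraic case, \(f\) does not define a function on the solenoid with the correct restriction to the line. We construct approximate lifts, one for each denominator \(q\), and control the approximation by a bound on the zeros of linear recurrences.

The scheme of approximating averages by arithmetic models and summing over their denominators is Bourgain's \cite{BourgainArithmetic}. Summing fluctuations over dyadic scales is in the spirit of the square-function estimates in \cite{JKRW}. We do not use the results of \cite{BourgainRR}.

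Section~\ref{sec:solenoid} collects the arithmetic and geometric facts. Section~\ref{sec:rational} treats rational generators. Section~\ref{sec:smooth} proves a maximal inequality for smoothed averages. Section~\ref{sec:approx} compares these with the original averages and completes the proof of Theorem~\ref{thm:main}.

\section{Number fields and solenoids}\label{sec:solenoid}

The group \(\Gamma_0\) generated by \(\Sigma\) is free abelian of some rank \(r\ge1\). Let \(m\ge1\) be a multiple of the number of roots of unity in the Galois closure of \(\Q(\Gamma_0)\), and put \(\Gamma=\{g^m:g\in\Gamma_0\}\). In case (ii), choose \(m\) so that also \(\Gamma\subset\Q\). Fix a basis \(\theta_1,\dots,\theta_r\) of \(\Gamma\). For \(n\in\Z^r\), write \(\theta^n=\prod\theta_i^{n_i}\) and \(|n|=\max|n_i|\). A cube of side \(L\) is a product of \(r\) sets of \(L\) consecutive integers. The symbol \(\E\) denotes an average, and \(\ee(x)=e^{2\pi ix}\).

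Let \(K=\Q(\Gamma)\subset\R\) have degree \(D\), ring of integers \(\cO\) and trace \(\Tr\). Fix an integral basis containing \(1\). We use the following theorem of Schmidt \cite{Schmidt}.

\begin{theorem}[zero multiplicity]\label{thm:schmidt}
Let \(c_i,z_i\), \(1\le i\le D\), be non-zero complex numbers such that no \(z_i/z_{i'}\) with \(i\ne i'\) is a root of unity. Then the number of \(k\in\Z\) with \(\sum_ic_iz_i^k=0\) is bounded in terms of \(D\) alone.
\end{theorem}

\begin{lemma}[spanning sets]\label{lem:arith}
There are constants \(C_0,C_1\ge1\), depending only on \(\theta_1,\dots,\theta_r\) and the integral basis, such that the following hold.
\begin{enumerate}
\item[(a)] For each embedding \(\sigma\ne\mathrm{id}\) of \(K\) in \(\mathbb C\), the linear form \(n\mapsto\log|\theta^n/\sigma(\theta^n)|\) is non-zero.
\item[(b)] If a subset of a cube of side \(L\) has more than \(C_0L^{r-1}\) elements \(n\), then the corresponding numbers \(\theta^n\) span \(K\) over \(\Q\).
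\item[(c)] Suppose that \(\theta^{n_1},\dots,\theta^{n_D}\) is a basis of \(K\), where \(|n_i|\le L\) and \(L\ge1\). There is an integer \(1\le d\le e^{C_1L}\) such that each element \(\beta\) of the integral basis satisfies \(d\beta=\sum_id_i\theta^{n_i}\) with integers \(|d_i|\le e^{C_1L}\).
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of \(m\), if \(g\in\Gamma\) and \(\sigma(g)/\sigma'(g)\) is a root of unity, then \(\sigma(g)=\sigma'(g)\). For \(\sigma\ne\sigma'\), the proper subgroup \(\{g:\sigma(g)=\sigma'(g)\}\) therefore has rank less than \(r\). Choose \(g_0\ne1\) outside these subgroups. It has \(D\) conjugates, and they are distinct modulo roots of unity.

Suppose that \(|\sigma(g_0)|=g_0\) with \(\sigma\ne\mathrm{id}\). Then \(g_0^2=\sigma(g_0)\overline{\sigma(g_0)}\). In the rational vector space \(\overline\Q^\times/\text{torsion}\), the point \(g_0\) is thus not an extreme point of the convex hull of its conjugates. By Galois symmetry no conjugate is extreme, which is impossible. This proves (a); compare \cite{Ferguson}.

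If the numbers in (b) do not span \(K\), then \(\Tr(\alpha\theta^n)=0\) for all of them and some \(\alpha\ne0\). By Theorem~\ref{thm:schmidt}, this equation has \(O(1)\) solutions in each coset of \(g_0^\Z\). A cube of side \(L\) meets \(O(L^{r-1})\) such cosets, which proves (b).

The coordinates of the \(\theta^{n_i}\) in the integral basis have a common denominator and numerators of size \(e^{O(L)}\). Cramer's rule gives (c).
\end{proof}

For \(\ell\ge1\), let \(q_\ell\) be the least positive integer such that \(q_\ell\cO\subset\sum_i\Z\theta^{n_i}\) for every basis \((\theta^{n_i})\) with \(|n_i|\le\ell\). Then
\begin{equation}\label{eq:q}
 \log q_\ell=O(\ell^{rD+1}),\qquad q_\ell\mid q_{\ell'}\quad(\ell\le\ell').
\end{equation}
Write \((q\cO)^*=\{\alpha\in K:\Tr(\alpha q\cO)\subset\Z\}\). Part (b) gives the following.

\begin{lemma}[bounded denominators]\label{lem:denominator}
If \(\alpha\in K\) and \(\Tr(\alpha\theta^n)\in\Z\) for more than \(C_0\ell^{r-1}\) points \(n\) of a cube of side \(\ell\) containing \(0\), then \(\alpha\in(q_\ell\cO)^*\).
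\end{lemma}

Let \(S\) consist of the infinite places of \(K\) and the finite places at which some \(\theta_i\) is not a unit. Use the ordinary modulus at infinite places and the normalized absolute value at finite places. Put \(d_v=2\) at complex places and \(d_v=1\) otherwise. Let \(S'\) be \(S\) without the given real place, and write
\[
 \prod_{v\in S}K_v=\R\times V,\qquad
 V=\prod_{v\in S'}K_v=V_\infty\times V_\fin,\qquad
 K_\infty=\R\times V_\infty.
\]
The ring \(\cO_S\) of \(S\)-integers is a cocompact lattice in \(\R\times V\). For an integer \(q\ge1\), give
\[
 X_q=(\R\times V)/q\cO_S
\]
its Haar probability measure. The formula \(U^nF(z)=F(\theta^nz)\) defines a measure-preserving \(\Z^r\)-action. By the Chinese remainder theorem,
\[
 X_q\cong\Bigl(K_\infty\times\prod_{v\in S\text{ finite}}q\cO_v\Bigr)\Big/q\cO .
\]
We accordingly regard functions on the torus \(K_\infty/q\cO\) as functions on \(X_q\) invariant under \(\prod q\cO_v\). For \(x\in\R\), we abbreviate \(F(x,0)\) to \(F(x)\).

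For \(t=(t_v)_{v\in S'}\), put \(B(t)=\{u\in V:|u_v|_v\le e^{t_v}\text{ for all }v\}\). Scalars are identified with constant vectors, and inequalities between vectors are coordinatewise. Set \(l(n)=(\log|\theta^n|_v)_{v\in S'}\), and choose \(\kappa\ge1\) such that \(|l_v(n)|\) and \(|\log\theta^n|\) are at most \(\kappa|n|\).

Fix \(R\ge1\), \(J=[-R,R]\), and \(j\in\Z^r\) satisfying
\begin{equation}\label{eq:j}
 \log\theta^j\ge C_1+D+2+2\kappa\Bigl(2+\sum_{v\in S'}d_v\Bigr).
\end{equation}
From now on \(W\), \(L\) and \(\ell\) denote powers of two that are at least \(1\). Define
\[
 I_W=Wj+\{0,\dots,W-1\}^r,\qquad
 \cA_Wf(x)=\E_{n\in I_W}f(\theta^nx),
\]
and
\[
 B_W=\theta^{-Wj}B(-2\kappa W),\qquad \Lambda=\kappa(|j|+6).
\]
Our task is to bound \(\sup_W|\cA_Wf|\) on \(J\). By approximation on finite sets of scales, we may assume that \(f\) is continuous. Implied constants may depend on \(\Sigma,j,R\) and the choices above, but never on \(f,p,q,\ell,W\).

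\begin{lemma}[thickening the line]\label{lem:box}
If \(\sum_vd_vt_v\ge D\log q\), then every Borel function \(F\ge0\) on \(X_q\) satisfies
\[
 \int_J\E_{u\in B(t)}F(x,u)\,dx\ll\int_{X_q}F.
\]
This applies to \(B_W\) whenever \(W\ge D\log q\).
\end{lemma}

\begin{proof}
Since \(\prod_{v\in S}|q|_v^{d_v}\le q^D\), the box \(\Omega=q^{-1}(J\times B(t))\) has volume \(\gg1\). Write it as \(J'\times B'\). Every non-zero \(\gamma\in\cO_S\) satisfies \(\prod_{v\in S}|\gamma|_v^{d_v}\ge1\). Two distinct points of \(\Omega\) that are congruent modulo \(\cO_S\) therefore have first coordinates at distance \(\gg1/\operatorname{vol}(B')\). So each coset of \(\cO_S\) meets \(\Omega\) in \(O(\operatorname{vol}\Omega)\) points, which proves the inequality. The last assertion follows from \eqref{eq:j} and the product formula \(\prod_{v\in S'}|\theta^{-Wj}|_v^{d_v}=\theta^{Wj}\).
\end{proof}

\begin{lemma}[from dilations to translations]\label{lem:finite}
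Let \(\phi\in L^2(X_q)\) be invariant under \(V_\fin\cap B(-2\kappa W)\). Suppose that \(\norm{U^{W\omega}\phi-\phi}_2\le\eps\) for all \(\omega\in\{0,1\}^r\). Then
\[
 \norm{U^{Wj}\phi-\phi}_2\ll\eps,\qquad
 \norm{\phi(\cdot+u)-\phi}_2\ll\eps\quad(u\in V_\fin\cap B(3\Lambda W)).
\]
\end{lemma}

\begin{proof}
The triangle inequality gives \(\norm{U^{Wn}\phi-\phi}_2\le r|n|\eps\) for every \(n\in\Z^r\). For each finite \(v\in S\), fix \(n_v\in\Z^r\) with \(l_v(n_v)\le-3\Lambda-2\kappa\). The function \(U^{Wn_v}\phi\) is invariant under all \(u\in K_v\) with \(|u|_v\le e^{3\Lambda W}\). Such a translation therefore moves \(\phi\) by \(O(\eps)\). Sum over \(v\).
\end{proof}

\section{The rational endpoint}\label{sec:rational}

For rational generators, the two preceding lemmas and Wiener's maximal ergodic theorem \cite{Wiener} are enough. That theorem states that the maximal average over the cubes \(\{0,\dots,W-1\}^r\) of a measure-preserving \(\Z^r\)-action is of weak type \((1,1)\).

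\begin{proposition}[weak type]\label{prop:rational}
If \(D=1\), then
\[
 |\{x\in J:\sup_W|\cA_Wf(x)|>a\}|\ll a^{-1}\norm f_1\qquad(a>0).
\]
\end{proposition}

\begin{proof}
We may take \(f\ge0\) and \(a=4\). Here \(K_\infty/\cO=\T\), so \(f\) is a function on \(X_1\). Put
\[
 F_W=\E_{n\in\{0,\dots,W-1\}^r}U^nf,\qquad
 \phi_W=e^{-F_W/2},\qquad
 \eps_W^2=\int e^{-F_W}-\int e^{-F_{2W}}.
\]
The function \(F_{2W}\) is the mean of the \(2^r\) functions \(U^{W\omega}F_W\). Apply the identity
\[
 e^{-x}+e^{-y}-2e^{-(x+y)/2}=(e^{-x/2}-e^{-y/2})^2
\]
to two of them, and then use Jensen's inequality. This gives
\(\norm{U^{W\omega}\phi_W-\phi_W}_2^2\le2^r\eps_W^2\).
Since \(e^{-\norm f_1}\le\int e^{-F_W}\le1\), telescoping gives
\[
 \sum_W\eps_W^2\le\norm f_1.
\]
Let \(\psi_W\) be the average of the translates of \(\phi_W\) by the group \(B(\Lambda W)\). By Lemma~\ref{lem:finite},
\[
 \norm{\phi_W-\psi_W}_2+\norm{U^{Wj}\phi_W-\psi_W}_2\ll\eps_W.
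\]

If \(\cA_Wf(x)>4\), then \(U^{Wj}\phi_W(x)<1/4\). Hence either
\[
 |U^{Wj}\phi_W(x)-\psi_W(x)|>1/4
 \qquad\text{or}\qquad
 \inf_{W'}\psi_{W'}(x)<1/2.
\]
The function \(U^{Wj}\phi_W-\psi_W\) is \(B_W\)-invariant. By Lemma~\ref{lem:box}, the first alternative holds on a subset of \(J\) of measure \(O(\eps_W^2)\). The function \(\inf_W\psi_W\) is \(B(0)\)-invariant. By the same lemma, the set where the second alternative holds has measure at most a constant times the Haar measure of
\[
 \{\inf_W\psi_W<1/2\}
 \subset\{\sup_WF_W>1/2\}\cup\bigcup_W\{|\phi_W-\psi_W|>1/4\}.
\]
This is \(O(\norm f_1)\) by Wiener's theorem and Chebyshev's inequality.
\end{proof}

\section{Smoothed averages on the solenoid}\label{sec:smooth}

Assume now that \(D\ge2\) and \(1<p\le2\). Let \(\varphi_t\) be the centered Gaussian density on \(V_\infty\) whose real coordinates are independent, with standard deviation \(e^{t_v}\) on \(K_v\). Let \(H_t\) be convolution with \(\varphi_t\) on \(X_q\). Let \(E_t\) be \(H_t\) followed by averaging over \(V_\fin\cap B(t)\). Then
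\begin{equation}\label{eq:commute}
 H_tU^n=U^nH_{t+l(n)},\qquad E_tU^n=U^nE_{t+l(n)}.
\end{equation}
If \(0<\eta\le1\) and \(|u_v|\ll\eta e^{t_v}\) for every infinite \(v\in S'\), then
\begin{equation}\label{eq:harnack}
 \varphi_t(a+u)\ll\varphi_{t+1}(a),\qquad
 |\varphi_t(a+u)-\varphi_t(a)|\ll\eta\,\varphi_{t+1}(a).
\end{equation}

We use the following consequence of Rota's martingale representation \cite{Rota} and Doob's inequality. A Markov operator is a positive operator that preserves constants and integrals.

\begin{theorem}[Rota]\label{thm:rota}
Let \(Q_1,Q_2,\dots\) be Markov operators on a standard probability space, and put \(R_k=Q_k\cdots Q_1\). Then \(\norm{\sup_k|R_k^*R_kG|}_p\le\frac p{p-1}\norm G_p\).
\end{theorem}

For non-negative functions on \(X_q\), define the distance
\[
 \delta(F,F')=\bigl\|F^{p/2}-F'^{p/2}\bigr\|_2.
\]
It is invariant under translations and under the operators \(U^n\).

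\begin{lemma}[convexity]\label{lem:convex}
For non-negative functions and any average \(\E_i\),
\begin{align}
 \delta(\E_iF_i,\E_iF_i')^2&\ll\E_i\,\delta(F_i,F_i')^2,\label{eq:C}\\
 (p-1)\delta(F,F')^2&\ll\norm F_p^p+\norm{F'}_p^p-2\norm{\tfrac12(F+F')}_p^p.\label{eq:J}\end{align}
If \(t^-\le t,t'\le t^+\), then
\begin{equation}\label{eq:S}
 (p-1)\delta(H_tF,H_{t'}F)^2\ll\norm{H_{t^-}F}_p^p-\norm{H_{t^+}F}_p^p.
\end{equation}
\end{lemma}

\begin{proof}
Uniformly in \(p\), we have \((x^{p/2}-y^{p/2})^2\asymp(x-y)^2(x+y)^{p-2}\) for \(x,y\ge0\). The right side is jointly convex, since \((a,s)\mapsto a^2s^{-b}\) is convex for \(0\le b\le1\). This proves \eqref{eq:C}. The second derivative of \(s^p\) on \((0,x+y]\) is at least \((p-1)(x+y)^{p-2}\), which proves \eqref{eq:J}.

The norm \(\norm{H_tF}_p\) decreases in \(t\). By the triangle inequality, it suffices to prove \eqref{eq:S} for \(t=t^-\) and \(t'=t^+\). Put \(F_u=H_tF(\cdot+u)\). Then \(H_{t'}F=\E F_{u-u'}\) for suitable independent, identically distributed Gaussians \(u,u'\). By \eqref{eq:C} and \eqref{eq:J},
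\begin{align*}
 (p-1)\delta(H_tF,H_{t'}F)^2&\ll(p-1)\E\,\delta(F_u,F_{u'})^2\\
 &\ll\norm{H_tF}_p^p-\E\norm{\tfrac12(F_u+F_{u'})}_p^p.
\end{align*}
The last expectation is at least \(\norm{\E F_u}_p^p\ge\norm{H_{t'}F}_p^p\).
\end{proof}

Let \(w=w(W)\) be the largest power of two with \(w^2\le W\), and put
\[
 \tau(b)=\log\theta^b+3\kappa w\qquad(b\in I_W).
\]
For fixed \(\ell\) and \(L\ge\ell\), let \(M_L\) be the average of \(U^i\) over \(i\in\ell\Z^r\cap[0,L)^r\). When \(w\ge\ell\), define
\[
 \cS_WG=\E_{b\in I_W\cap w\Z^r}U^bH_{\tau(b)}M_wG.
\]

\begin{proposition}[maximal inequality on the line]\label{prop:smooth}
Put \(t_0=\kappa\ell+D\log q\). Let \(G\ge0\) be continuous on \(X_q\) and invariant under \(V_\fin\cap B(-t_0)\). Then
\[
 \Bigl\|\sup_{W:\,w\ge t_0}\cS_WG\Bigr\|_{L^p(J)}\ll\frac1{p-1}\norm G_{L^p(X_q)}.
\]
\end{proposition}

\begin{proof}
Sums and suprema over \(W\) are restricted to \(w\ge t_0\).

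\emph{Step 1: a telescoping quantity.}
For real \(t\), put \(\cI(L,t)=\norm{H_tM_LG}_p^p\). This decreases in \(t\). By \eqref{eq:commute},
\begin{equation}\label{eq:double}
 H_tM_{2L}=\E_{\omega\in\{0,1\}^r}U^{L\omega}H_{t+l(L\omega)}M_L.
\end{equation}
Hence \(\cI(2L,t+\kappa L)\le\cI(L,t)\). For \(\ell\le L\le W\), define
\[
 \eta(L,W)=\frac{\cI(L,2\kappa W)-\cI(2L,4\Lambda W)}{p-1}.
\]
The total decrease of \(\cI(L,\cdot)\) on \([2\kappa W,3\Lambda W]\) is at most \((p-1)\eta(L,W)\).

Fix a power of two \(A\ge4\Lambda/\kappa\). Iterating the inequality after \eqref{eq:double} gives
\[
 \cI(2L,4\Lambda W)\ge\cI(AL,4\Lambda W+\kappa AL)\ge\cI(AL,2\kappa AW).
\]
For each fixed \(h\ge0\), the following sum is therefore dominated by a bounded number of telescoping sums:
\begin{equation}\label{eq:telescope}
 \sum_{W\ge2^h\ell}\eta(2^{-h}W,W)\ll\frac{\norm G_p^p}{p-1}.
\end{equation}
The constant does not depend on \(h\).

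\emph{Step 2: freezing the Gaussian.}
Put \(\tau'=\tau+1\) and
\[
 S_{W,L}=\E_{b\in I_W\cap L\Z^r}U^bH_{\tau'(b)}M_LG\qquad(w\le L\le W).
\]
Expand \(S_{W,2L}\) by \eqref{eq:double}. The result differs from \(S_{W,L}\) only in having the parameters \(\tau'(b)+l(L\omega)\) in place of \(\tau'(b+L\omega)\). Both lie between \(\tau'(b)-\kappa L\) and \(\tau'(b)+\kappa L\). Thus \eqref{eq:C} and \eqref{eq:S} give
\[
 (p-1)\delta(S_{W,L},S_{W,2L})^2
 \ll\E_b\bigl[\cI(L,\tau'(b)-\kappa L)-\cI(L,\tau'(b)+\kappa L)\bigr],
\]
where \(b\) runs through \(I_W\cap2L\Z^r\). By \eqref{eq:j}, these intervals lie in \([2\kappa W,\Lambda W]\). A given real number belongs to a proportion \(O(L/W)\) of them, because \(b\mapsto\log\theta^b\) is a fixed non-zero linear form. Consequently,
\[
 \delta(S_{W,L},S_{W,2L})^2\ll\frac LW\,\eta(L,W).
\]
Write \(L=2^{-h}W\). Minkowski's inequality and \eqref{eq:telescope} yield
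\begin{equation}\label{eq:freeze}
 \sum_W\delta(S_{W,w},S_{W,W})^2
 \ll\Bigl(\sum_{h\ge1}2^{-h/2}\Bigr)^2\frac{\norm G_p^p}{p-1}.
\end{equation}

\emph{Step 3: transverse invariance.}
Put \(F_W=H_{\Lambda W}M_WG\) and \(\eps_W^2=\eta(W,W)\). By \eqref{eq:S},
\begin{equation}\label{eq:close}
 \delta(H_tM_WG,F_W)\ll\eps_W\qquad(2\kappa W\le t\le3\Lambda W).
\end{equation}
Apply \eqref{eq:double} to \(G\), with \(L=W\) and \(t=\Lambda W\). The \(p\)-th power of the norm of each term is at most \(\cI(W,2\kappa W)\). That of their mean is at least \(\cI(2W,4\Lambda W)\). By \eqref{eq:J} and Jensen's inequality, any two terms are at distance \(O(\eps_W)\). Together with \eqref{eq:close}, this gives
\[
 \delta(U^{W\omega}F_W,F_W)\ll\eps_W\qquad(\omega\in\{0,1\}^r).
\]
Since \(t_0\le W\), Lemma~\ref{lem:finite} applies to \(F_W^{p/2}\). Its two conclusions, combined with \eqref{eq:C} and \eqref{eq:close}, show that
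\begin{equation}\label{eq:transverse}
 \delta(S_{W,W},F_W)+\delta(E_tM_WG,F_W)\ll\eps_W
 \qquad(2\kappa W\le t\le3\Lambda W).
\end{equation}

\emph{Step 4: the maximal function on \(X_q\).}
Let \(R_W=E_{\Lambda W}M_W\). Formula \eqref{eq:double} also holds for \(E_t\). Moreover, if \(t'\ge t\), then \(E_{t'}\) is the product of a Markov operator and \(E_t\). Thus \(R_{2W}=Q_WR_W\) for a Markov operator \(Q_W\), and Theorem~\ref{thm:rota} applies.

For \(i\in\ell\Z^r\cap[0,W)^r\), positivity gives \(M_{2W}G\ge2^{-r}U^iM_WG\). Averaging over these \(i\), we obtain
\[
 R_{2W}^*R_{2W}G\ge4^{-r}Y_W,\qquad
 Y_W=\E_iU^{-i}E_{2\Lambda W}^2U^iM_WG.
\]
Each term of \(Y_W\) has the form \(E_tM_WG\) with \(2\kappa W\le t\le3\Lambda W\). Put
\[
 Z_W=E_{\Lambda W}M_WG,\qquad Z_W^+=E_{\Lambda W+1}M_WG.
\]
By \eqref{eq:transverse} and \eqref{eq:C}, we have \(\delta(Z_W^+,Y_W)\ll\eps_W\). Now use the inequality
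\begin{equation}\label{eq:elementary}
 a^p\le2b^p+2(a^{p/2}-b^{p/2})^2
\end{equation}
with Theorem~\ref{thm:rota} and \eqref{eq:telescope}. This gives
\begin{equation}\label{eq:Zmax}
 \int_{X_q}\sup_W(Z_W^+)^p\ll(p-1)^{-p}\norm G_p^p.
\end{equation}

\emph{Step 5: restriction to the line.}
If \(u\in B_W\) and \(n\in I_W\), then \(\theta^nu\in B(-W)\). The invariance of \(G\) and \eqref{eq:harnack} therefore give
\[
 \cS_WG(x)\ll S_{W,w}(x,u),\qquad
 Z_W(x,u)\ll Z_W^+(x,u')
\]
for all \(u\in B_W\) and \(u'\in B(t_0)\). Put \(\Delta_W=(S_{W,w}^{p/2}-Z_W^{p/2})^2\). By \eqref{eq:elementary},
\[
 \sup_W(\cS_WG(x))^p
 \ll\E_{u'\in B(t_0)}\sup_W(Z_W^+(x,u'))^p
 +\sum_W\E_{u\in B_W}\Delta_W(x,u).
\]
Integrate over \(J\) and apply Lemma~\ref{lem:box} to each term. The first is bounded by \eqref{eq:Zmax}. The others contribute
\[
 O\Bigl(\sum_W\delta(S_{W,w},Z_W)^2\Bigr)=O\bigl((p-1)^{-1}\norm G_p^p\bigr),
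\]
by \eqref{eq:telescope}, \eqref{eq:freeze} and \eqref{eq:transverse}.
\end{proof}

\section{Arithmetic approximation}\label{sec:approx}

We keep the assumption \(D\ge2\) until the final proof. Let \(\mathbf1=(1,\mathbf1')\) be the identity of \(K_\infty\). Every point of \(K_\infty\) has a unique expression \(y\mathbf1+(0,u)\), with \(y\in\R\) and \(u\in V_\infty\). Write the image of \(\gamma\in K\subset\R\) as \(\gamma\mathbf1+(0,\gamma^\sharp)\). The coordinates of \(\gamma^\sharp\) are the differences \(\sigma(\gamma)-\gamma\).

The map \(\gamma\mapsto\gamma^\sharp\) identifies \(q\cO/q\Z\) with a lattice in \(V_\infty\). Let \(c_q\) be its covolume. For \(t\ge\log q\), define
\[
 \cL_t^qf\bigl(y\mathbf1+(0,u)\bigr)
 =c_q\sum_{\gamma\in q\cO/q\Z}f(y+\gamma)\varphi_t(u+\gamma^\sharp).
\]
This is a continuous function on \(K_\infty/q\cO\), and hence on \(X_q\). Gaussian convolution adds to the variances \(e^{2t_v}\) in this formula.

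The lattice has a fundamental domain of diameter \(O(q)\), so \eqref{eq:harnack} gives
\begin{equation}\label{eq:mass}
 c_q\sum_\gamma\varphi_t(u+\gamma^\sharp)=1+O(qe^{-\min_vt_v}),
\end{equation}
with the minimum taken over infinite places. The characters of \(K_\infty/q\cO\) are \(z\mapsto\ee(\Tr(\alpha z))\), with \(\alpha\in(q\cO)^*\). Unfolding the sum shows that the Fourier coefficient of \(\cL_t^qf\) at \(\alpha\) is
\begin{equation}\label{eq:fourier}
 \widehat f(\Tr\alpha)\int_{V_\infty}\varphi_t(u)\,\ee\bigl(-\Tr(\alpha(0,u))\bigr)\,du
\end{equation}
if \(\Tr\alpha\in\Z\), and is zero otherwise. This expression does not involve \(q\). In particular, the lift preserves integrals. Jensen's inequality and \eqref{eq:mass} then give
\begin{equation}\label{eq:liftbound}
 \norm{\cL_t^qf}_p\ll\norm f_p.
\end{equation}

For \(n\in I_W\), let \(b\in w\Z^r\) satisfy \(n-b\in[0,w)^r\), and put \(t(n)=\tau(b)+l(n-b)\). Thus
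\begin{equation}\label{eq:tn}
 w\le t(n)-\log\theta^n\le5\kappa w.
\end{equation}
For \(w\ge\log q\), our approximation to \(\cA_W\) is
\[
 \cB_W^qf(x)=\E_{n\in I_W}\cL_{t(n)}^qf(\theta^nx,0).
\]

\begin{proposition}[one scale]\label{prop:approx}
If \(w\ge\kappa\ell+D\log q_\ell\), then
\[
 \norm{\cA_Wf-\cB_W^{q_\ell}f}_{L^p(J)}\ll\ell^{-(p-1)/p}\norm f_p.
\]
\end{proposition}

\begin{proof}
Put \(q=q_\ell\) and \(P_tf(y)=\cL_t^qf(y\mathbf1)\). By \eqref{eq:mass}, the operator \(P_t\) is convolution on \(\T\) with a positive measure of bounded mass. Since \((y,0)=y\mathbf1+(0,-y\mathbf1')\), estimates \eqref{eq:harnack} and \eqref{eq:tn} give
\[
 |\cL_{t(n)}^qf(\theta^nx,0)-P_{t(n)}f(\theta^nx)|
 \ll e^{-w}P_{t(n)+1}|f|(\theta^nx)\qquad(x\in J).
\]
In particular, \(\cA_W-\cB_W^q\) is uniformly bounded from \(L^1(\T)\) to \(L^1(J)\). By interpolation, it remains to prove
\begin{equation}\label{eq:L2}
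 \int_J\bigl|\E_{n\in I_W}(f-P_{t(n)}f)(\theta^nx)\bigr|^2\,dx\ll\ell^{-1}\norm f_2^2.
\end{equation}
For this we may assume that \(f\) is a trigonometric polynomial.

The multiplier of \(P_{t(n)}\) is \(m_n(k)=c_q\sum_\gamma\ee(k\gamma)\varphi_{t(n)}(\gamma^\sharp)\), and it is uniformly bounded. Suppose that \(k=\Tr\beta\) with \(\beta\in(q\cO)^*\). For \(\gamma\in q\cO\),
\[
 k\gamma\equiv k\gamma-\Tr(\beta\gamma)
 =\sum_{\sigma\ne\mathrm{id}}\sigma(\beta)(\gamma-\sigma(\gamma))\pmod1.
\]
We also have \(|a|\varphi_t(a)\ll e^{\max_vt_v}\varphi_{t+1}(a)\). Hence \eqref{eq:mass} and \eqref{eq:tn} imply
\begin{equation}\label{eq:multiplier}
 |1-m_n(k)|\ll e^{-w}+e^{5\kappa w}\theta^n\max_{\sigma\ne\mathrm{id}}|\sigma(\beta)|.
\end{equation}

For \(\xi\in\Z\), let \(\mathcal E_\xi\) be the set of \(n\in I_W\) for which some integer \(k_n=k_n(\xi)\) satisfies \(|k_n\theta^n-\xi|\le1\). This integer is unique because \(\theta^n>2\). We claim that
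\begin{equation}\label{eq:count}
 \sum_{n\in\mathcal E_\xi}|1-m_n(k_n)|^2\ll W^r/\ell.
\end{equation}
Partition \(I_W\) into cubes of side \(\ell\). Call a cube rich if it contains more than \(C_0\ell^{r-1}\) points of \(\mathcal E_\xi\). The other cubes contribute \(O(W^r/\ell)\).

If there is a rich cube, Lemma~\ref{lem:arith}(b) gives \(n_1,\dots,n_D\in\mathcal E_\xi\) such that the \(\theta^{-n_i}\) form a basis. Define \(\alpha\in K\) by \(\Tr(\alpha\theta^{-n_i})=k_{n_i}\). For any \(n\in\mathcal E_\xi\), part (c) of that lemma gives a relation \(d\theta^{-n}=\sum_id_i\theta^{-n_i}\), with \(d\ge1\) and integer coefficients bounded by \(e^{C_1W}\). Multiplying by \(\xi\) and using \eqref{eq:j}, we find
\[
 \Bigl|dk_n-\sum_id_ik_{n_i}\Bigr|
 \le(D+1)e^{C_1W}\max_{n'\in I_W}\theta^{-n'}<1.
\]
The left side is an integer, so it vanishes. Therefore
\[
 k_n=\Tr(\alpha\theta^{-n})\qquad(n\in\mathcal E_\xi).
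\]

Now let \(n\in\mathcal E_\xi\) belong to a rich cube. Lemma~\ref{lem:denominator} gives \(\alpha\theta^{-n}\in(q\cO)^*\). Put \(a_{\mathrm{id}}=\alpha-\xi\), and put \(a_\sigma=\theta^n\sigma(\alpha\theta^{-n})\) for \(\sigma\ne\mathrm{id}\). For every \(n'\in\mathcal E_\xi\) in the same cube,
\[
 \Bigl|\sum_\sigma a_\sigma\sigma(\theta^{n-n'})\Bigr|
 =\theta^n|k_{n'}-\xi\theta^{-n'}|\le e^{\kappa\ell}.
\]
The numbers \(\theta^{n-n'}\) include a basis. By Lemma~\ref{lem:arith}(c), we get \(|\sum_\sigma a_\sigma\sigma(\beta)|\le e^{O(\ell)}\) for each element \(\beta\) of the fixed integral basis. Thus \(|a_\sigma|\le e^{O(w)}\).

Suppose that \(\alpha\ne0\) and \(\sigma\ne\mathrm{id}\). By Lemma~\ref{lem:arith}(a), the quantity \(\log|a_\sigma|\) is an affine function of \(n\) with a fixed non-zero linear part. It lies between \(-6\kappa w\) and \(O(w)\) at only \(O(wW^{r-1})\) points of \(I_W\). Discard these points for each \(\sigma\). At all remaining points of \(\mathcal E_\xi\) in rich cubes, \eqref{eq:multiplier} gives \(|1-m_n(k_n)|\ll e^{-w}\). If \(\alpha=0\), this holds without discarding anything. Since \(\ell\le w\le\sqrt W\), the claim \eqref{eq:count} follows.

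Finally, for arbitrary real frequencies,
\[
 \int_J\Bigl|\sum_ia_i\ee(\xi_ix)\Bigr|^2dx
 \ll\sum_{\xi\in\Z}\Bigl(\sum_{|\xi_i-\xi|\le1}|a_i|\Bigr)^2.
\]
This follows by majorizing \(1_J\) by a non-negative integrable function with compactly supported Fourier transform. Apply it to the frequencies \(k\theta^n\). By Cauchy--Schwarz and \eqref{eq:count}, the left side of \eqref{eq:L2} is
\[
 \ll W^{-2r}\frac{W^r}{\ell}\sum_\xi\sum_{n\in\mathcal E_\xi}|\widehat f(k_n(\xi))|^2
 \ll\ell^{-1}\norm f_2^2,
\]
because each pair \((n,k)\) occurs for at most three values of \(\xi\).
\end{proof}

\begin{proposition}[all scales]\label{prop:levels}
For every \(q\ge1\),
\begin{equation}\label{eq:Bmax}
 \Bigl\|\sup_{W:\,w\ge\kappa+D\log q}|\cB_W^qf|\Bigr\|_{L^p(J)}\ll\frac1{p-1}\norm f_p.
\end{equation}
If \(q_\ell\mid q\), then
\begin{equation}\label{eq:gain}
 \Bigl\|\sup_{W:\,w\ge\kappa\ell+D\log q}|\cB_W^qf-\cB_W^{q_\ell}f|\Bigr\|_{L^2(J)}\ll\ell^{-1/2}\norm f_2.
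\end{equation}
\end{proposition}

\begin{proof}
For \eqref{eq:Bmax}, take \(\ell=1\) and \(F_t=\cL_t^qf\). For \eqref{eq:gain}, take \(F_t=\cL_t^qf-\cL_t^{q_\ell}f\), regarded as a function on \(K_\infty/q\cO\). In both cases put \(t_0=\kappa\ell+D\log q\) and
\[
 G=\E_{a\in\{0,\dots,\ell-1\}^r}U^aF_{t_0+l(a)}.
\]
By \eqref{eq:liftbound}, we have \(\norm G_p\ll\norm f_p\). Since \(|q|_v\ge q^{-D}\) at finite places, \(G\) is invariant under \(V_\fin\cap B(-t_0)\).

Write \(n\in I_W\) as \(b+i+a\), where \(b\in w\Z^r\), \(i\in\ell\Z^r\cap[0,w)^r\) and \(a\in[0,\ell)^r\). By \eqref{eq:commute} and addition of variances,
\[
 U^nF_{t(n)}=U^b\widetilde H_{b,i}U^iU^aF_{t_0+l(a)},
\]
where \(\widetilde H_{b,i}\) is Gaussian convolution with variances \(e^{2\tau(b)}-e^{2t_0-2l_v(i)}\). These lie between \(\frac12e^{2\tau(b)}\) and \(e^{2\tau(b)}\). The kernel of \(\widetilde H_{b,i}\) is therefore \(O(\varphi_{\tau(b)})\). Averaging first over \(a\), we obtain
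\[
 |\E_{n\in I_W}U^nF_{t(n)}|\ll\cS_W|G|.
\]
Proposition~\ref{prop:smooth} now gives \eqref{eq:Bmax}.

In the second case, \eqref{eq:fourier} shows that each frequency \(\alpha\) of \(F_t\) satisfies
\[
 \Tr\alpha\in\Z,\qquad\alpha\notin(q_\ell\cO)^*.
\]
The operator \(U^a\) sends this character to one whose restriction to \(K_\infty\) has frequency \(\alpha\theta^a\). Hence a given character of \(X_q\) occurs in at most \(C_0\ell^{r-1}\) of the summands of \(G\). Otherwise Lemma~\ref{lem:denominator} would put the corresponding frequencies \(\alpha\) in \((q_\ell\cO)^*\). Parseval's identity and Cauchy--Schwarz give
\[
 \norm G_2^2\le C_0\ell^{r-1}\ell^{-2r}\sum_a\norm{F_{t_0+l(a)}}_2^2\ll\ell^{-1}\norm f_2^2.
\]
Apply Proposition~\ref{prop:smooth} with \(p=2\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that
\begin{equation}\label{eq:cube}
 \bigl\|\sup_W|\cA_Wf|\bigr\|_{L^p(J)}\ll\frac1{p-1}\norm f_p\qquad(1<p\le2).
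\end{equation}
For \(D=1\), this follows from Proposition~\ref{prop:rational} by Marcinkiewicz interpolation with \(L^\infty\).

Let \(D\ge2\). For \(s\ge0\), put \(\ell_s=2^{2^s}\) and \(\cB_{W,s}=\cB_W^{q_{\ell_s}}\). Let \(W_s\) be the least \(W\) with \(w\ge\kappa\ell_s+D\log q_{\ell_s}\). By \eqref{eq:q}, the sequence \(W_s\) is non-decreasing, tends to infinity, and satisfies \(\log W_s\ll2^s\). Let \(s_0\) be the least \(s\) with \(2^s\ge1/(p-1)\).

There are \(O(1/(p-1))\) scales \(W<W_{s_0}\), and each contributes \(O(\norm f_p)\). If \(W_s\le W<W_{s+1}\) and \(s\ge s_0\), write
\[
 \cA_W=\cB_{W,s_0}+\sum_{s_0<h\le s}(\cB_{W,h}-\cB_{W,h-1})+(\cA_W-\cB_{W,s}).
\]
The first term is controlled by \eqref{eq:Bmax}. For the differences, interpolate \eqref{eq:gain} with \eqref{eq:Bmax} at exponent \((1+p)/2\), regarding the operators as linear and \(\ell^\infty\)-valued. For an absolute \(c>0\), this gives
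\[
 \Bigl\|\sup_{W\ge W_h}|\cB_{W,h}f-\cB_{W,h-1}f|\Bigr\|_{L^p(J)}
 \ll\frac{e^{-c(p-1)2^h}}{p-1}\norm f_p.
\]
The sum over \(h>s_0\) is \(O(\norm f_p/(p-1))\). By Proposition~\ref{prop:approx}, the remaining terms have total norm
\[
 \ll\sum_{s\ge s_0}2^s\ell_s^{-(p-1)/p}\norm f_p\ll\frac1{p-1}\norm f_p.
\]
This proves \eqref{eq:cube}.

We next pass from cubes to the semigroup. Put \(\Sigma_T=\{g\in\Sigma:g\le e^T\}\). Each element of \(\Sigma_T\) is a product of \(O(T)\) generators, and \(r\) of the generators are multiplicatively independent. Thus \(\#\Sigma_T\asymp T^r\) for large \(T\). Write \(g\in\Sigma\) as \(\rho\theta^n\), with \(\rho\) in a fixed set of representatives of \(\Gamma_0/\Gamma\). Apart from finitely many \(g\), we have \(\log\theta^n\asymp|n|\).

Fix a large integer \(j_0\). If \(|n|\ge j_0\), choose \(W\) with \(j_0W\le|n|<2j_0W\). Then \(n\in Wj+[0,W)^r\) for some \(j\) with \(|j|\le2j_0+1\). For \(j_0\) large enough, this \(j\) satisfies \eqref{eq:j}. Since \(\sum_{W\le CT}W^r\ll T^r\), it follows that
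\[
 A_*^\lambda f(x)\ll\sum_g|f(gx)|
 +\sum_{\rho,j}\sup_W\E_{n\in Wj+\{0,\dots,W-1\}^r}|f(\theta^n\rho x)|,
\]
where both sums are over fixed finite sets. As \(R\) was arbitrary, \eqref{eq:cube} gives the \(L^p\) inequality in (i), and Proposition~\ref{prop:rational} gives the inequality in (ii). Yano's theorem \cite{Yano} states that a sublinear operator between finite measure spaces with \(L^p\)-norm \(O(1/(p-1))\) maps \(L\log L\) boundedly into \(L^1\). This gives the other inequality in (i).

Trigonometric polynomials are dense in \(L^1\) and in \(L\log L\). By the maximal inequalities, it remains to prove convergence for \(f(x)=\ee(kx)\) with \(k\ne0\). There are \(O(T^{2r-1})\) pairs \(g,g'\in\Sigma_T\) with \(|\log g-\log g'|\le1\). For all other pairs, \(|g-g'|\gg\max(g,g')\). Since \(\sum_{g\in\Sigma}g^{-1}<\infty\), expanding the square gives
\[
 \int_J|A_N^\lambda f|^2\ll N^{-1/r}.
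\]
Hence \(A_N^\lambda f\to0\) a.e. along \(N=i^{2r}\). The ratios of consecutive terms of this subsequence tend to one, and \(f\) is bounded. Therefore the full sequence converges to zero a.e.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BourgainEntropy}
J.~Bourgain, \emph{Almost sure convergence and bounded entropy}, Israel J. Math. \textbf{63} (1988), 79--97.

\bibitem{BourgainArithmetic}
J.~Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.

\bibitem{BourgainRR}
J.~Bourgain, \emph{The Riesz--Raikov theorem for algebraic numbers}, Festschrift in honor of I.~I. Piatetski-Shapiro, Part II, Israel Math. Conf. Proc. \textbf{3}, Weizmann, Jerusalem, 1990, 1--45.

\bibitem{BourgainProblems}
J.~Bourgain, \emph{Problems of almost everywhere convergence related to harmonic analysis and number theory}, Israel J. Math. \textbf{71} (1990), 97--127.

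\bibitem{Ferguson}
R.~Ferguson, \emph{Irreducible polynomials with many roots of equal modulus}, Acta Arith. \textbf{78} (1997), 221--225.

\bibitem{GuoZhang}
Z.~Guo and S.~Zhang, \emph{Perturbed polynomial powers and Bourgain entropy obstructions for Khintchin averages}, arXiv:2606.18041 (2026).

\bibitem{JKRW}
R.~L. Jones, R.~Kaufman, J.~M. Rosenblatt and M.~Wierdl, \emph{Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 889--935.

\bibitem{Khintchine}
A.~Khintchine, \emph{Ein Satz \"uber Kettenbr\"uche, mit arithmetischen Anwendungen}, Math. Z. \textbf{18} (1923), 289--306.

\bibitem{Lootgieter}
J.-C. Lootgieter, \emph{Le th\'eor\`eme de Riesz--Raikov--Bourgain pour un endomorphisme alg\'ebrique de \(\R^p\)}, Ann. Inst. Fourier \textbf{57} (2007), 45--126.

\bibitem{Marstrand}
J.~M. Marstrand, \emph{On Khinchin's conjecture about strong uniform distribution}, Proc. London Math. Soc. (3) \textbf{21} (1970), 540--556.

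\bibitem{Nair}
R.~Nair, \emph{On strong uniform distribution}, Acta Arith. \textbf{56} (1990), 183--193.

\bibitem{Ornstein}
D.~Ornstein, \emph{A remark on the Birkhoff ergodic theorem}, Illinois J. Math. \textbf{15} (1971), 77--79.

\bibitem{Raikov}
D.~Raikov, \emph{On some arithmetical properties of summable functions}, Mat. Sbornik \textbf{1(43)} (1936), 377--384.

\bibitem{Riesz}
F.~Riesz, \emph{Sur la th\'eorie ergodique}, Comment. Math. Helv. \textbf{17} (1945), 221--239.

\bibitem{Rota}
G.-C. Rota, \emph{An ``Alternierende Verfahren'' for general positive operators}, Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

\bibitem{Schmidt}
W.~M. Schmidt, \emph{The zero multiplicity of linear recurrence sequences}, Acta Math. \textbf{182} (1999), 243--282.

\bibitem{Wiener}
N.~Wiener, \emph{The ergodic theorem}, Duke Math. J. \textbf{5} (1939), 1--18.

\bibitem{Yano}
S.~Yano, \emph{Notes on Fourier analysis (XXIX): An extrapolation theorem}, J. Math. Soc. Japan \textbf{3} (1951), 296--305.

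\end{thebibliography}

\end{document}
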